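# A short proof of Ferreira's uniformity theorem for wandering domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira proved that if a wandering domain of a meromorphic function is contracting, semi-contracting or locally eventually isometric in a neighbourhood of a base point, then it has the same property everywhere. We prove this in four short steps, using only the universal covering and classical facts about holomorphic maps of the disc. The proof also works under weaker hypotheses.

## 1. The theorem

Let $f:\mathbb C\to\widehat{\mathbb C}$ be meromorphic, with a wandering domain $U=U_0$. Let $U_n$ be the Fatou component containing $f^n(U)$, and let $d_{U_n}$ be its hyperbolic distance. Fix $z_0\in U$ and put $z_n=f^n(z_0)$. For $w\in U$ define
$$
u_n(w)=d_{U_n}(f^n(w),z_n),\qquad u(w)=\lim_{n\to\infty}u_n(w).
$$
By the Schwarz–Pick lemma, $u_n\ge u_{n+1}$ and each $u_n$ is $1$-Lipschitz for $d_U$. So $u$ exists and is continuous. It vanishes on the countable set
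$$
E=\{w\in U: f^n(w)=z_n\text{ for some }n\}.
$$

**Theorem 1** (Ferreira [5, Theorem 1.1]). *Suppose that one of the following holds for some neighbourhood $V\subset U$ of $z_0$.*

- **(a)** *Contracting: $u=0$ on $V$.*
- **(b)** *Semi-contracting: $E\cap V$ is discrete in $V$, and $u_n>u>0$ on $V\setminus E$ for every $n$.*
- **(c)** *Locally eventually isometric: for each compact $K\subset V$ there is $N$ such that $u_n=u>0$ on $K\setminus E$ for all $n\ge N$.*

*Then the same property holds with $U$ in place of $V$.*

In (c) the points of $E$ must be excluded, since $u$ vanishes there. This is also the convention of [5, §3.3].

We prove the following stronger form. It does not assume the discreteness in (b) or the uniformity in (c), and obtains both as conclusions.

**Theorem 2.**

1. *If $u=0$ on a neighbourhood of $z_0$, then $u=0$ on $U$.*
2. *Suppose that $u>0$ on the boundary of one closed Euclidean disc $\overline\Delta\subset U$ centred at $z_0$. Then $E$ has no accumulation point in $U$, and $u>0$ on $U\setminus E$. Moreover, one of the following holds:*
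   - *(i) $u_n>u$ on $U\setminus E$ for every $n$;*
   - *(ii) for each compact $K\subset U$ there is $N$ such that $u_n=u$ on $K$ for all $n\ge N$.*

*Deduction of Theorem 1.* Case (a) is part 1. In cases (b) and (c), $u$ has only countably many zeros in $V$. Some small circle about $z_0$ avoids them, so part 2 applies. Take any point of $V\setminus E$. Its behaviour rules out (ii) in case (b), and rules out (i) in case (c). ∎

## 2. Previous work and what is new

Benini, Evdoridou, Fagella, Rippon and Stallard [3] established the trichotomy for simply connected wandering domains of entire functions. Ferreira [4] showed that the three behaviours can coexist in a multiply connected domain. He then proved Theorem 1 in [5], with a separate argument for each case.

- Case (a) uses a summability criterion from [3], a hyperbolic version of Landau's theorem, and the invariance of the Bloch radius under coverings.
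- Case (b) uses the argument principle and an accumulation argument for lifted geodesics.
- Case (c) uses compactness of pointed hyperbolic surfaces in the geometric topology, limits of quasiregular maps, and Weyl's lemma.

Ferreira and Rempe [6, Theorems 1.5, 1.8 and 1.9] later classified all wandering domains into six types, using hyperbolic distortions and injectivity radii. Their work goes well beyond Theorem 1 and gives a second route to statements of this kind. On that route one must understand the "essentially thin" domains. They do so by proving that the deck groups converge to a continuous one-dimensional group, from which they construct singular foliations.

The contribution here is the proof. It uses no limit surface, limit group, foliation, quasiconformal map or distortion series. The only limit it extracts is one ordinary Montel limit on the disc. The central point is Step 2, where a single circle on which $u>0$ bounds all the injectivity radii from below. The thin case therefore never has to be analysed, and (b) and (c) follow together from the fact that a bounded, uniformly separated set is finite.

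Several ingredients have precedents. Lifting the dynamics to the disc comes from [3, 5], and limits of the resulting compositions are studied in [1]. A curve avoiding the zeros of $u$, and the equality case of Schwarz–Pick, both appear in [5, §3.2]. The conclusion of Step 2 is what [6] calls essential thickness, and the powers of one deck transformation there take the place of their limit group. The increasing union in Step 4 is modelled on Sullivan's direct limit of coverings [7]. No result of these papers is used below.

## 3. Proof of Theorem 2

Write $d$ for hyperbolic distance in the unit disc $\mathbb D$, and $B(x,r)$ for the open hyperbolic ball. A set is *$r$-separated* if any two distinct points of it are at distance at least $r$.

We use the Schwarz–Pick lemma, the theorems of Montel and Hurwitz, and the open mapping and identity theorems. We also use these standard facts about a holomorphic universal covering $\pi:\mathbb D\to X$ (see [2] for background).

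- The metric $d_X$ is complete, and $d_X(\pi(x),p)=\min\{d(x,y):\pi(y)=p\}$.
- The deck transformations are automorphisms of $\mathbb D$ and act transitively on each fibre.
- A deck transformation other than the identity has no fixed point in $\mathbb D$. It is therefore parabolic or hyperbolic, and its forward orbits leave every compact subset of $\mathbb D$.

### Set-up

Choose universal coverings $\pi_n:\mathbb D\to U_n$ with $\pi_n(0)=z_n$, and let
$$
A_n=\pi_n^{-1}(z_n).
$$
Lift $f$ to holomorphic maps $g_n:\mathbb D\to\mathbb D$ with $g_n(0)=0$ and $\pi_{n+1}\circ g_n=f\circ\pi_n$. Then
$$
0\in A_n,\qquad g_n(A_n)\subset A_{n+1}. \tag{1}
$$
Put $G_0=\mathrm{id}$ and $G_n=g_{n-1}\circ\dots\circ g_0$. Since $\pi_n\circ G_n=f^n\circ\pi_0$, each $G_n$ is non-constant, and the functions $v_n=u_n\circ\pi_0$ satisfy
$$
v_n(\zeta)=d(G_n(\zeta),A_n). \tag{2}
$$
By Montel's theorem, $G_n\to G$ locally uniformly as $n\to\infty$ through some infinite set $S\subset\mathbb N$. Schwarz's lemma gives $|G(\zeta)|\le|\zeta|$. Distance to a set is $1$-Lipschitz, so $v=u\circ\pi_0$ satisfies
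$$
v(\zeta)=\lim_{n\in S}d(G(\zeta),A_n). \tag{3}
$$
In particular, if $G$ is constant, then $G\equiv0$ and $u\equiv0$.

### Step 1. If $u\not\equiv0$, then $u$ takes positive values in every neighbourhood of $z_0$

Let $W$ be a neighbourhood of $0$. As $G$ is non-constant, $G(W)\supset\overline{B(0,\rho)}$ for some $\rho>0$.

Each $U_n$ is connected, complete and non-compact, so it contains a point at distance $\rho$ from $z_n$. Let $x_n$ be a lift of this point nearest to $0$. Then
$$
d(x_n,0)=d(x_n,A_n)=\rho.
$$
A subsequence of $(x_n)_{n\in S}$ converges to a point of $\overline{B(0,\rho)}$, which equals $G(\zeta)$ for some $\zeta\in W$. By (3), $v(\zeta)=\rho>0$. This proves part 1.

**From now on assume the hypothesis of part 2.** In particular, $G$ is non-constant. Let $D\ni0$ be the lift of $\Delta$ under $\pi_0$. Then $\overline D$ is compact in $\mathbb D$, and
$$
r:=\min_{\partial D}v>0.
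$$

### Step 2. Every $A_n$ is $r$-separated

The set $\Omega=G_n(D)$ is open, contains $0$, and has compact closure in $\mathbb D$. Its boundary lies in $G_n(\partial D)$. Since $v_n\ge v\ge r$ on $\partial D$, formula (2) shows that $\partial\Omega$ is at distance at least $r$ from $A_n$. Balls are connected, so
$$
a\in A_n\cap\Omega\quad\Longrightarrow\quad B(a,r)\subset\Omega. \tag{4}
$$

Let $\gamma$ be a deck transformation of $\pi_n$ with $d(0,\gamma(0))<r$. The points $0,\gamma(0),\gamma^2(0),\dots$ belong to $A_n$, and consecutive ones are less than $r$ apart. By (4) and induction, they all lie in $\Omega$. This orbit is relatively compact, so $\gamma=\mathrm{id}$.

The deck group acts transitively on $A_n$ by isometries, so $A_n$ is $r$-separated.

### Step 3. $E$ has no accumulation point in $U$, and $u>0$ outside $E$

Let $\widetilde E=\pi_0^{-1}(E)$. Thus $\zeta\in\widetilde E$ exactly when $G_n(\zeta)\in A_n$ for some $n$, and then this holds for all larger $n$.

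Suppose that $\zeta,\xi\in\widetilde E$ and $d(\zeta,\xi)<r$. For large $n$, the points $G_n(\zeta)$ and $G_n(\xi)$ lie in $A_n$, and by Schwarz–Pick they are less than $r$ apart. By Step 2 they coincide, so $G(\zeta)=G(\xi)$. Since $G$ is non-constant, the identity theorem shows that $\widetilde E$ has no accumulation point in $\mathbb D$. Hence $E$ has none in $U$.

Now suppose that $v(\zeta)=0$. By (3), there are $a_n\in A_n$ with $a_n\to G(\zeta)$ along $S$. The functions $G_n-a_n$ converge along $S$ to the non-constant function $G-G(\zeta)$. By Hurwitz's theorem, they have zeros $\zeta_n\to\zeta$. These zeros belong to $\widetilde E$, which is closed in $\mathbb D$ by the previous paragraph. So $\zeta\in\widetilde E$.

### Step 4. If (i) fails, then (ii) holds

If (i) fails, then by monotonicity and Step 3 there are $\zeta\in\mathbb D$, $m\geq0$ and $c>0$ with $v_n(\zeta)=c$ for all $n\ge m$.

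Fix $n\ge m$. Put $x=G_n(\zeta)$, and let $a$ be a point of $A_n$ nearest to $x$. By (1) and (2),
$$
c=d(g_n(x),A_{n+1})\le d(g_n(x),g_n(a))\le d(x,a)=c.
$$
Since $x\ne a$, the equality case of Schwarz–Pick shows that $g_n$ is an automorphism. It fixes $0$, so it is a rotation.

For $n\ge m$, let $T_n$ be the rotation $g_{n-1}\circ\dots\circ g_m$, with $T_m=\mathrm{id}$, and put $A_n'=T_n^{-1}(A_n)$. Then (1) and (2) become
$$
0\in A_m'\subset A_{m+1}'\subset\cdots,\qquad v_n(\xi)=d(G_m(\xi),A_n').
$$
An increasing union of $r$-separated sets is $r$-separated, so it meets each closed ball in a finite set. Thus, for each $R>0$, there is $N\ge m$ such that $A_n'\cap\overline{B(0,2R)}$ is the same for all $n\ge N$.

If $\xi\in B(0,R)$, then $G_m(\xi)\in B(0,R)$. Since $0\in A_n'$, every point of $A_n'$ nearest to $G_m(\xi)$ lies in $B(0,2R)$. Hence $v_n(\xi)$ is the same for all $n\ge N$. That is, $v_n=v$ on $B(0,R)$ for $n\ge N$.

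Every compact subset of $U$ lies in $\pi_0(B(0,R))$ for some $R$, so (ii) holds. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

**Remark.** The proof never uses that the maps $U_n\to U_{n+1}$ come from a single function, or that they are proper or surjective. It applies unchanged to any sequence of non-constant holomorphic maps between hyperbolic plane domains.
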